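# Secure Key Leasing against Collusions: Classical Certificates and Short Ciphertexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In encryption with secure key leasing (SKL), a decryption key is a quantum state whose holder can prove that it has been given up. Agrawal, Kitagawa, Nishimaki, Yamada and Yamakawa (Eurocrypt 2023) added this feature to any public key encryption (PKE) or attribute-based encryption (ABE) scheme, provided that only boundedly many leased keys decrypt the challenge. We study large coalitions of lessees and obtain three results.

1. *Unbounded collusions from any ABE for circuits.* Every selectively secure ABE for circuits yields selectively secure ABE-SKL with no bound on the number of decrypting keys.
2. *Unbounded collusions from LWE with polynomial modulus.* For PKE-SKL, inner-product ABE and LWE with polynomial modulus suffice.
3. *Short ciphertexts from any PKE.* Every IND-CPA secure PKE yields PKE-SKL secure against $q$ keys whose ciphertexts have length $\mathrm{poly}(\lambda,\log q)$.

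In each scheme the deletion certificate is a single classical message, and the adversary has a verification oracle. Unbounded collusion resistance with such certificates was previously obtained from functional encryption, obfuscation, or multi-input ABE of polynomial arity. Previous schemes from PKE have ciphertexts at least linear in $q$.

## 1 Introduction

A classical decryption key cannot be taken back, since its holder may have copied it. Secure key leasing [AKN+23, APV23] solves this problem with quantum keys. The lessee can decrypt for as long as it holds the key, and loses that ability once the lessor accepts its proof of deletion.

A typical lessor, such as a subscription service, leases many keys for one public key. It wants security when the lessees pool their keys. It also wants ciphertexts that do not grow with the number of lessees, and revocation by a classical message. We ask which assumptions provide these three properties together.

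### 1.1 Prior Work

Agrawal et al. [AKN+23] built single-key PKE-SKL from any PKE and ABE-SKL from any ABE. Their ABE-SKL tolerates $q$ *distinguishing* keys, meaning keys that decrypt the challenge, at the cost of a factor $q^2$ in ciphertext length. They left the removal of this bound open, except under collusion-resistant functional encryption (FE). Kitagawa, Morimae and Yamakawa [KMY25] obtained classical certificates from any PKE in the single-key setting.

The closest work is by Kitagawa, Nishimaki and Pappu [KNP25a]. They achieve unbounded collusion resistance for PKE and selective ABE from LWE, with keys returned as quantum states. They use compute-and-compare obfuscation and an ABE scheme secure against superposition key queries, both instantiated with superpolynomial modulus. For classical certificates they assume multi-input ABE of polynomial arity, which is not known from LWE.

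Çakan et al. [ÇGK+25] obtain collusion resistance with classical certificates from FE. Their version from PKE uses $q$-bounded FE, so its ciphertexts grow at least linearly in $q$. Kalai, Khurana and Raizes [KKR26] use LWE to replace the return of a quantum key by an *interactive* classical protocol.

### 1.2 Our Results

The table lists collusion-resistant schemes. Ours are Corollary 4.5, Corollary 4.6 and Theorem 5.1.

| Work | Primitive | Distinguishing keys | Ciphertext growth | Revocation | Assumption |
|---|---|---|---|---|---|
| [AKN+23] | ABE | $q$ | $q^2$ | quantum | ABE |
| [ÇGK+25] | PKE | $q$ | $\Omega(q)$ | classical message | PKE |
| [ÇGK+25] | PKE | unbounded | none | classical message | FE |
| [KNP25a] | PKE, ABE | unbounded | none | quantum | LWE |
| [KNP25a] | PKE, ABE | unbounded | none | classical message | multi-input ABE |
| [KNP25a] with [KKR26] | PKE, ABE | unbounded | none | classical interaction | LWE |
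| **This work** | ABE | unbounded | none | classical message | any ABE for circuits |
| **This work** | PKE | unbounded | none | classical message | LWE, polynomial modulus |
| **This work** | PKE | $q$ | $\log q$ | classical message | any PKE |

The first result removes the bound of [AKN+23] for selectively secure ABE for circuits, with no further assumption. The underlying ABE need only resist classical key queries. The third result keeps the minimal assumption of [AKN+23].

Some limitations remain. Our ABE-SKL is selectively secure, as in [KNP25a]. Our compiler adds a conjunct to the ABE relation, so it does not preserve small classes such as identity-based encryption. In the third scheme, public and secret keys grow polynomially with $q$. We do not obtain unbounded collusion resistance from PKE alone.

### 1.3 Technical Overview

**Deletion is averaging.** As in [AKN+23], a leased key consists of registers holding two classical keys in superposition:
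$$\tfrac1{\sqrt2}\big(|0,K_0\rangle+(-1)^c|1,K_1\rangle\big).$$
The certificate is a Hadamard-basis measurement, whose outcome determines $c$. Imagine instead giving the coalition one classical branch of each register, selected by a table of bits $B$. Let $\varphi(B)$ be its state after producing the certificates, with a suitable sign. We show that the real state, on acceptance of all certificates, is exactly the average $\mathbb E_B\,\varphi(B)$.

**Blocking all keys at once.** Let $F$ be a weak pseudorandom function. In each register, $K_b$ is an ABE key for the policy "$F_r(a)=b$". Here $a$ is random and specific to the register, and $r$ is a random attribute chosen by the encryptor. An honest key has many registers, so it decrypts almost surely.

Now consider the table whose entry for each register is $1-F_r(a)$. Under this table no key decrypts a ciphertext with attribute $r$, however many keys there are. Yet the table is pseudorandom. An inner product $\langle\varphi(B),\varphi(B')\rangle$ can be estimated efficiently, so averaging $\varphi$ over pseudorandom tables gives almost the same *vector* as averaging over uniform ones.

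**Extrapolation.** One instance is insecure, because the coalition can measure a register and still pass with probability $1/2$. We therefore share the message among $n$ independent instances. Let $\alpha_k$ be the advantage when $k$ random instances are blocked and the others are averaged. Then $\alpha_0$ is essentially the real advantage, and ABE security makes $\alpha_k$ negligible for every $k\ge1$.

A hybrid argument between $\alpha_0$ and $\alpha_1$ loses an inverse polynomial. Instead, we show that $\alpha_k$ is exponentially close to a polynomial in $k$ of degree $O(\lambda)$. The value of this polynomial at $0$ is a combination of its values at $1,4,9,\dots$ with coefficients of absolute value at most $2$. Hence $\alpha_0$ is negligible.

**Using only PKE.** Here we use many PKE key pairs, each with a hidden threshold. Lessees below the threshold receive the secret key, and lessees above it do not. A lessee exactly at the threshold receives it in superposition. A ciphertext uses only a few randomly chosen pairs. Parseval's identity shows that the averaged state barely depends on whether anyone held those few keys, and the same extrapolation finishes the proof.

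### 1.4 Other Related Work

Several ingredients are borrowed. Placing ABE keys in superposition and moving to a policy that none of them satisfies is due to [KNP25a]. Hadamard-basis certificates appear in [BI20, KMY25, KNP25b]. Neutralizing verification queries with a one-time signing token is due to [KNP25b], and the token is a conjugate-coding one as in [BSS21].

The hidden thresholds come from fingerprinting codes [BS98], which Boneh and Naor [BN08] used for traitor tracing with short ciphertexts. Interpolation at the squares is known from dual polynomials for OR [Špa08], and Zhandry [Zha12] used the polynomial method to bound distinguishing advantages. Our contribution is the two constructions and their analysis by averaging and extrapolation.

The work [KNP25b] also compiles multi-level traitor tracing into collusion-resistant SKL, and instantiates this for pseudorandom functions with bounded collusions. Our proofs use no tracing algorithm. Lattice schemes with classical revocation or a classical lessor appear in [APV23, CGJL25, KLYY25, PPVW26].

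### 1.5 Organization of the Paper

Section 2 contains preliminaries. Section 3 defines SKL and develops the averaging argument. Section 4 treats unbounded collusions, and Section 5 gives the scheme from PKE.

## 2 Preliminaries

**Notations and conventions.** The security parameter is $\lambda\ge2$, and $[n]=\{1,\dots,n\}$. For bit strings, $d\cdot\Delta$ is the inner product modulo $2$. Quantum polynomial-time (QPT) adversaries are non-uniform, and all assumptions are made against them. Vectors need not be normalized. We ignore the exponentially small error of sampling from finite sets with random bits.

### 2.1 Standard Cryptographic Tools

An ABE scheme for a relation $R$ consists of classical algorithms $(\mathsf{Setup},\mathsf{KG},\mathsf{Enc},\mathsf{Dec})$. A key for $y$ decrypts a ciphertext for $x$ with overwhelming probability whenever $R(x,y)=1$. We take $\mathsf{Dec}$ to be deterministic.

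In the *selective security* game, the adversary announces $x^*$ and receives the public key. It makes classical key queries $y$ with $R(x^*,y)=0$, before and after the challenge. It must distinguish encryptions under $x^*$ of two messages of its choice. IND-CPA secure PKE is defined as usual.

By *ABE for circuits* we mean ABE in which $y$ is a circuit and $R(x,y)=y(x)$, for any polynomial bounds on input length and depth fixed at setup.

By *LWE with polynomial modulus* we mean decision LWE [Reg09] in dimension $\lambda$ with polynomially many samples, for polynomially bounded prime moduli and Gaussian errors of width at least $2\sqrt\lambda$.

### 2.2 Useful Lemmata

**Lemma 2.1 (Efron–Stein decomposition [OD14, §8.3]).** Let $s_1,\dots,s_n$ be independent, and let $\Phi(s)$ take values in a Hilbert space. There are functions $\Phi_S$, for $S\subseteq[n]$, that are pairwise orthogonal in $L^2$ and satisfy $\mathbb E[\Phi\mid s_T]=\sum_{S\subseteq T}\Phi_S$ for every $T\subseteq[n]$.

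The vector-valued statement follows from the scalar one coordinate by coordinate.

**Lemma 2.2 (Extrapolation).** Let $n\ge4\lambda^2$. For $T\subseteq[n]$, let $v(T)=\sum_{S\subseteq T}v_S$ be vectors of norm at most $1$. Let $\Lambda$ be a Hermitian operator with $\|\Lambda\|\le1$, and put
$$\alpha_k=\mathbb E_{|T|=k}\langle v(T),\Lambda v(T)\rangle,\qquad h(T)=\sum_{S\subseteq T,\ |S|\ge\lambda}v_S .$$
Suppose that $\mathbb E_{|T|=k}\|h(T)\|^2\le\varepsilon^2\le1$ for every $k\le4\lambda^2$. Then
$$|\alpha_0|\le4\lambda\Big(\max_{1\le k\le4\lambda^2}|\alpha_k|+3\varepsilon\Big).$$

*Proof.* Define $\pi(k)$ like $\alpha_k$, with $v(T)-h(T)$ in place of $v(T)$. Then
$$\pi(k)=\sum_{|S|,|S'|<\lambda}\Pr_{|T|=k}[S\cup S'\subseteq T]\,\langle v_S,\Lambda v_{S'}\rangle .$$
A fixed set of size $t$ lies in $T$ with probability $\prod_{i<t}\frac{k-i}{n-i}$. So $\pi$ is a polynomial of degree at most $2\lambda-2$, and $\pi(0)=\alpha_0$. For $k\le4\lambda^2$,
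$$|\alpha_k-\pi(k)|\le\mathbb E\big[2\|h(T)\|+\|h(T)\|^2\big]\le3\varepsilon .$$
Let $D=2\lambda-1$. Lagrange interpolation gives $\pi(0)=\sum_{\ell=1}^D\gamma_\ell\,\pi(\ell^2)$, where
$$|\gamma_\ell|=\prod_{j\in[D]\setminus\{\ell\}}\frac{j^2}{|j^2-\ell^2|}=\frac{2\,(D!)^2}{(D-\ell)!\,(D+\ell)!}\le2 .$$
The claim follows. ∎

**Signing tokens.** A token for $N$-bit messages is an $N\times\lambda$ array of qubits $H^{\theta_{h,e}}|w_{h,e}\rangle$, with $\theta$ and $w$ uniform. To sign $d$, measure row $h$ in the computational basis if $d_h=0$ and in the Hadamard basis otherwise. The outcome is the signature $\sigma$. The *token check* accepts $(d,\sigma)$ if $\sigma_{h,e}=w_{h,e}$ whenever $\theta_{h,e}=d_h$.

The next lemma is of a known type [BSS21]. We prove it by the sampling method of [BF10].

**Lemma 2.3.** An adversary with one token and $V$ classical queries to the token check gets two different messages accepted with probability at most $8V^2N\,2^{-\lambda/16}$.

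*Proof.* First consider a game on one row, for a fixed bit $\beta$. The adversary outputs $\sigma$, then learns $\theta$, and then outputs $\sigma'$. It wins if $\sigma$ is correct where $\theta_e=\beta$ and $\sigma'$ is correct elsewhere. By symmetry take $\beta=1$, and let $\Theta=\{e:\theta_e=1\}$.

Let the challenger keep halves of EPR pairs and measure them at the end. Condition on $\sigma$ and apply $Z^\sigma$ to those halves. The purified joint state is independent of $\theta$, and we write it as $\sum_f H^{\otimes\lambda}|f\rangle\otimes\psi_f$. Correctness of $\sigma$ is the projection onto those $f$ that vanish on $\Theta$. We split the sum in two.

- The terms of weight above $\lambda/16$ survive with expected squared norm at most $2^{-\lambda/16}$.
- There are at most $2^{0.34\lambda}$ other terms. In each one, the challenger's outcomes outside $\Theta$ are uniform and independent of the adversary. By Cauchy–Schwarz, together they win with expected squared norm at most $2^{0.34\lambda}\,\mathbb E\,2^{-(\lambda-|\Theta|)}=2^{0.34\lambda}(3/4)^\lambda\le2^{-\lambda/16}$.

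So the one-row game is won with probability at most $4\cdot2^{-\lambda/16}$.

For the lemma, let query $j_1$ be the first accepted query, with message $d$. Let $j_2$ be the first accepted query with another message. Let $h$ be a row where the two messages differ, and let $\beta=d_h$. There are at most $2V^2N$ choices of $(j_1,j_2,h,\beta)$.

For each choice, embed the one-row game in row $h$ and generate the other rows honestly. Reject all queries before $j_1$. Accept query $j_1$, submit its row $h$ as $\sigma$, and receive $\theta$. Until query $j_2$, reject all other messages, and check queries for $d$ using $\sigma$ in place of row $h$ of $w$. Finally submit row $h$ of query $j_2$ as $\sigma'$. Every successful execution matching the choice is reproduced exactly and wins the one-row game. A union bound finishes the proof. ∎

## 3 Encryption with Secure Key Leasing

### 3.1 Definitions

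**Definition 3.1.** An ABE-SKL scheme with classical certificates for a relation $R$ has the following algorithms.

- $\mathsf{Setup}(1^\lambda)\to(\mathsf{pk},\mathsf{msk})$ is classical.
- $\mathcal{KG}(\mathsf{msk},y)$ outputs a quantum key and a classical verification key $\mathsf{vk}$.
- $\mathsf{Enc}(\mathsf{pk},x,\mathsf m)\to\mathsf{ct}$ is classical.
- $\mathcal{Dec}$ takes a quantum key, $x$ and $\mathsf{ct}$, and outputs a message.
- $\mathcal{Del}$ takes a quantum key and outputs a classical string $\mathsf{cert}$.
- $\mathsf{Vrfy}(\mathsf{vk},\mathsf{cert})\to\top/\bot$ is classical.

With overwhelming probability, decryption must succeed when $R(x,y)=1$, and honest certificates must be accepted. By gentle measurement, a key can then be reused for polynomially many honest ciphertexts.

**Definition 3.2 (Selective IND-KLA security [AKN+23, KNP25a]).** Consider the following experiment with a bit $\mathsf{coin}$.

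1. The adversary $\mathcal A$ announces $x^*$ and receives $\mathsf{pk}$.
2. $\mathcal A$ has two oracles. On its $j$-th key query $y_j$, it receives a fresh key for $y_j$, and the challenger stores $\mathsf{vk}_j$. This key is *distinguishing* if $R(x^*,y_j)=1$. On a verification query $(j,\mathsf{cert})$, it receives $\mathsf{Vrfy}(\mathsf{vk}_j,\mathsf{cert})$. Key $j$ is *returned* once some such answer is $\top$.
3. $\mathcal A$ sends $(\mathsf m_0,\mathsf m_1)$. If some distinguishing key has not been returned, the experiment outputs $0$. Otherwise $\mathcal A$ receives $\mathsf{Enc}(\mathsf{pk},x^*,\mathsf m_{\mathsf{coin}})$.
4. $\mathcal A$ continues to use both oracles, but may not request distinguishing keys. The experiment outputs the bit that $\mathcal A$ outputs.

The *signed advantage* is the probability of output $1$ when $\mathsf{coin}=0$ minus that when $\mathsf{coin}=1$. The scheme is *unbounded collusion-resistant* if the signed advantage of every QPT adversary is negligible in absolute value.

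PKE-SKL is the case $R\equiv1$, without attributes. It is *$q$-collusion-resistant* if $\mathsf{Setup}$ takes $q$ and security holds against $q$ key queries. A scheme secure in our sense also meets the quantum-return definition of [AKN+23], since the lessor can run $\mathcal{Del}$ on the returned state.

### 3.2 Two-Branch Schemes

Both of our constructions are *two-branch schemes*, meaning that they have the following form.

**$\mathcal{KG}(\mathsf{msk},y)$:**

- Classically compute a string $\mathsf{aux}$ and a pair of $\kappa$-bit strings $(K_{p,0},K_{p,1})$ for each of polynomially many *positions* $p$. Each position is declared either *free* or *fixed* to a bit $b_p$. These declarations do not depend on $y$.
- Put $W_{p,b}=(b,K_{p,b})$ and $\Delta_p=W_{p,0}\oplus W_{p,1}$.
- For fixed $p$, prepare $|W_{p,b_p}\rangle$. For free $p$, choose a uniform bit $c_p$ and prepare $(|W_{p,0}\rangle+(-1)^{c_p}|W_{p,1}\rangle)/\sqrt2$.
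- The key consists of these registers, $\mathsf{aux}$, and a fresh signing token. The verification key consists of the token's description and $(p,\Delta_p,c_p)$ for all free $p$.

**$\mathcal{Del}$:** Measure each register $p$ in the Hadamard basis to get $d_p$. Sign $d=(d_p)_p$ with the token and output $(d,\sigma)$.

**$\mathsf{Vrfy}$:** Accept if the token check accepts and the *parity checks* $d_p\cdot\Delta_p=c_p$ hold for all free $p$.

Honest certificates are always accepted. Strings are padded to length $\kappa$, which may depend on $|y|$.

Fix a QPT adversary $\mathcal A$ making at most $Q$ key queries. We consider three hybrids.

**$\mathsf{Hyb}_0$:** This is the experiment of Definition 3.2.

**$\mathsf{Hyb}_1$:** For each distinguishing key $j$, the challenger *records* the message $d_j$ of the first query on key $j$ that passes the token check. It rejects later queries on that key with any other message. By Lemma 2.3 and a union bound over $j$, the output probability changes by at most $\mathrm{poly}(\lambda)\,2^{-\lambda/16}$.

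**$\mathsf{Hyb}_2$:** The oracle omits the parity checks on distinguishing keys. In Step 3, the experiment outputs $0$ unless every distinguishing key has a record and every record passes its parity checks. The two hybrids proceed identically until some record fails a parity check, and then both output $0$. So their output distributions are equal.

We now describe $\mathsf{Hyb}_2$ by vectors. Let $\omega$ be the challenger's random choices for $\mathsf{Setup}$ and for $Q$ key generations. The phases $c_{j,p}$ in $\omega$ are used only if key $j$ turns out not to be distinguishing. Distinguishing keys use fresh phases.

A *table* is an array of bits $B=(B_{j,p})$. Define a unit vector $\varphi_\omega(B)$ as follows.

1. Run $\mathsf{Hyb}_2$ until $\mathcal A$ sends $(\mathsf m_0,\mathsf m_1)$, but for each distinguishing key $j$ put $|W_{j,p,B_{j,p}}\rangle$ in *every* position $p$.
2. Carry out this run unitarily. Purify $\mathcal A$, and copy its classical messages into a transcript register that is afterwards used only as a control. The challenger uncomputes its workspace.
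3. Multiply by the following sign, which depends on the transcript:
$$\chi(B)=(-1)^{\sum_{j,p}B_{j,p}\,(d_{j,p}\cdot\Delta_{j,p})}.$$
The sum ranges over all positions of the distinguishing keys that have a record.

Given $\omega$ and $B$, an efficient circuit prepares $\varphi_\omega(B)$ from the initial state of $\mathcal A$.

The *final phase* checks that all the records exist, encrypts the challenge, and runs Step 4. It uses neither $B$ nor the phases of distinguishing keys. Each construction singles out a part $r$ of the encryption randomness. Given $\omega$ and $r$, the final phase outputs $1$ according to an operator $0\le M_{\mathsf{coin}}\le I$. Put $\Lambda_{\omega,r}=M_0-M_1$, so that $\|\Lambda_{\omega,r}\|\le1$.

**Seeded games.** Let $s\mapsto B(s)$ be an efficiently computable map from bit strings to tables, which may depend on $\omega$ and $r$. Its *seeded game* modifies $\mathsf{Hyb}_2$ as follows.

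- The challenger holds a seed register in uniform superposition over $s$.
- It issues the registers of a distinguishing key $j$ by the isometry $|s\rangle\mapsto|s\rangle\bigotimes_p|W_{j,p,B(s)_{j,p}}\rangle$.
- In Step 3 it applies $\chi(B(s))$, controlled on $s$, and measures whether the seed register is in the uniform superposition. If not, it outputs $0$. Otherwise it runs the final phase.

This is an efficient game in which all queries are classical.

**Lemma 3.3 (Deletion is averaging).**

(a) Given $\omega$ and $r$, the signed advantage in the seeded game is $\langle\psi,\Lambda_{\omega,r}\psi\rangle$, where $\psi=\mathbb E_s\,\varphi_\omega(B(s))$.

(b) Suppose that $B(s)_{j,p}=b$ for all $s$. If key $j$ is distinguishing, the seeded game can be run without $K_{j,p,1-b}$.

(c) Let $\bar\varphi_\omega$ be the average of $\varphi_\omega(B)$ over tables with uniform free entries and with the fixed entries prescribed by $\omega$. The signed advantage in $\mathsf{Hyb}_2$ is $\mathbb E_{\omega,r}\langle\bar\varphi_\omega,\Lambda_{\omega,r}\bar\varphi_\omega\rangle$.

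*Proof.* (a) The transcript serves only as a control, so we may defer its measurement. For seeds of length $\rho$, the state before the seed measurement is then $2^{-\rho/2}\sum_s|s\rangle\otimes\varphi_\omega(B(s))$. Projecting the seed register onto the uniform superposition leaves $\psi$.

(b) The unused string enters only through $\Delta_{j,p}$, in a factor of $\chi$ that does not depend on $s$. Once the transcript is measured, this factor is a global phase and can be omitted.

(c) Take the seeded game with one seed qubit for each free entry. Measure such a qubit in the Hadamard basis just after its key is issued. The outcome $c_{j,p}$ is uniform, and the key register is left in exactly the state that $\mathcal{KG}$ prepares for this phase. Nothing touches the qubit again before Step 3, so this measurement can be postponed until then.

Testing that the outcome equals $d_{j,p}\cdot\Delta_{j,p}$ is the same as applying $Z^{d_{j,p}\cdot\Delta_{j,p}}$ and projecting onto $|+\rangle$. Unused seed qubits remain in $|+\rangle$, and fixed entries contribute only a global phase. If a record is missing, both games output $0$. So this seeded game has the output distribution of $\mathsf{Hyb}_2$, and (a) applies. ∎

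## 4 Attribute-Based Encryption against Unbounded Collusions

### 4.1 Tools

**Definition 4.1.** A *blocking generator* consists of efficiently samplable distributions of strings $r$ and $a$, an efficient deterministic function $\mathsf{Test}(r,a)\in\{0,1,\bot\}$, and an efficient randomized algorithm $\mathsf{Samp}(r,a)\in\{0,1\}$. They must satisfy three conditions.

- *Blocking:* $\mathsf{Samp}(r,a)\ne\mathsf{Test}(r,a)$ always.
- *Coverage:* With overwhelming probability over $r$, we have $\Pr_a[\mathsf{Test}(r,a)=\bot]\le1/2$.
- *Pseudorandomness:* For a secret random $r$, any polynomial number of independent samples $(a,\mathsf{Samp}(r,a))$ are computationally indistinguishable from samples $(a,\text{uniform bit})$.

A weak pseudorandom function $F$ with one-bit output gives an example: take $\mathsf{Test}(r,a)=F_r(a)$ and $\mathsf{Samp}(r,a)=1-F_r(a)$.

For a relation $R$, define
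$$R^+\big((x,r),(y,a,b)\big)=R(x,y)\wedge[\mathsf{Test}(r,a)=b].$$

### 4.2 Construction

Let $\mathsf{ABE}$ be a scheme for $R^+$, and let $n=16\lambda^2$. The positions are the pairs $(i,u)\in[n]\times[\lambda]$, and all of them are free. We call $i$ the *block* of the position.

**$\mathsf{Setup}(1^\lambda)$:** Generate $(\mathsf{pk}_i,\mathsf{msk}_i)\leftarrow\mathsf{ABE.Setup}(1^\lambda)$ for each $i\in[n]$.

**$\mathcal{KG}(\mathsf{msk},y)$:**

- Sample an independent $a_{i,u}$ for every position.
- For $b\in\{0,1\}$, let $K_{(i,u),b}\leftarrow\mathsf{ABE.KG}(\mathsf{msk}_i,(y,a_{i,u},b))$.
- Output the two-branch key with $\mathsf{aux}=(y,(a_{i,u})_{i,u})$, together with its verification key.

**$\mathsf{Enc}(\mathsf{pk},x,\mathsf m)$:**

- Sample $r=(r_1,\dots,r_n)$ independently, and uniform shares with $\mu_1\oplus\dots\oplus\mu_n=\mathsf m$.
- Output $r$ and $\mathsf{ct}_i\leftarrow\mathsf{ABE.Enc}(\mathsf{pk}_i,(x,r_i),\mu_i)$ for each $i\in[n]$.

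**$\mathcal{Dec}$:**

- On basis states $(b_{i,u},K_{i,u})_{i,u}$, find for each $i$ the first $u$ with $\mathsf{Test}(r_i,a_{i,u})=b_{i,u}$. Decrypt $\mathsf{ct}_i$ with $K_{i,u}$, and XOR the results.
- Perform this computation coherently, copy the result, uncompute, and measure the copy.

**Correctness.** The output is distributed as if the bits $b_{i,u}$ were classical and uniform. By coverage, for all but a negligible fraction of $r_i$, each $u$ matches independently with probability at least $1/4$. So some block has no match with probability at most $n(3/4)^\lambda+\mathsf{negl}(\lambda)$. Correctness now follows from that of $\mathsf{ABE}$.

### 4.3 Security Proof

**Theorem 4.2.** Given a blocking generator and a selectively secure ABE scheme for $R^+$, the construction is an unbounded collusion-resistant ABE-SKL scheme for $R$.

*Proof.* We use the notation of Section 3.2. In particular, $\omega$ contains the values $a_{j,i,u}$ for all $j\in[Q]$.

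Let the seed $s_i$ consist of the coins for sampling $r_i$ and the coins for $Q\lambda$ runs of $\mathsf{Samp}$. For $s=(s_1,\dots,s_n)$, write $r(s)=(r_1,\dots,r_n)$ and define
$$B(s)_{j,(i,u)}=\mathsf{Samp}(r_i,a_{j,i,u}).$$

We work in the Hilbert space of vector-valued functions of $(\omega,s)$, with inner product $\mathbb E_{\omega,s}\langle\cdot,\cdot\rangle$. Let $\Lambda$ act pointwise as $\Lambda_{\omega,r(s)}$, and put
$$v(T)=\mathbb E\big[\varphi_\omega(B(s))\ \big|\ \omega,s_T\big].$$
By Lemma 2.1, $v(T)=\sum_{S\subseteq T}v_S$ for orthogonal vectors $v_S$ with $\sum_S\|v_S\|^2=1$. Hence, for $k\le4\lambda^2$,
$$\mathbb E_{|T|=k}\|h(T)\|^2=\sum_{|S|\ge\lambda}\Pr[S\subseteq T]\,\|v_S\|^2\le(k/n)^\lambda\le4^{-\lambda}.$$
So Lemma 2.2 applies with $\varepsilon=2^{-\lambda}$. Together with Lemma 4.4 below, it shows that $\alpha_0$ is negligible.

Neither $\bar\varphi$ nor $v(\emptyset)$ depends on $s$, and $r(s)$ has the honest distribution. By Lemma 3.3(c), the signed advantage in $\mathsf{Hyb}_2$ therefore differs from $\alpha_0$ by at most $2\|\bar\varphi-v(\emptyset)\|$. This is negligible by Lemma 4.3. It remains to prove the two lemmata.

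**Lemma 4.3.** The quantity $\mathbb E_\omega\|\bar\varphi_\omega-\mathbb E_s\varphi_\omega(B(s))\|^2$ is negligible.

*Proof.* Let $\mathsf U$ be the uniform distribution on tables, and let $\mathsf P$ be the distribution of $B(s)$ given $\omega$. For $X,Y\in\{\mathsf U,\mathsf P\}$, put
$$I(X,Y)=\mathbb E\ \mathrm{Re}\langle\varphi_\omega(B),\varphi_\omega(B')\rangle,$$
where $B\sim X$ and $B'\sim Y$ are independent given $\omega$. The quantity in the lemma equals $I(\mathsf U,\mathsf U)-2I(\mathsf U,\mathsf P)+I(\mathsf P,\mathsf P)$.

Given $(\omega,B,B')$, apply the Hadamard test to the two preparation circuits. It is efficient, uses one copy of the initial state of $\mathcal A$, and accepts with probability $\frac12+\frac12\mathrm{Re}\langle\varphi_\omega(B),\varphi_\omega(B')\rangle$.

Now change one of the two tables from $\mathsf U$ to $\mathsf P$, one block at a time. A distinguisher for the generator places its $Q\lambda$ challenge values $a$ in $\omega$, and its challenge bits in the block being changed. It samples everything else, including the master keys and the other table, and runs the test. By pseudorandomness, the three values of $I$ are negligibly close. ∎

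**Lemma 4.4.** The quantity $\max_{1\le k\le4\lambda^2}|\alpha_k|$ is negligible.

*Proof.* Fix the maximizing $k$. By Lemma 3.3(a), $\alpha_k$ is the signed advantage in the following game.

- Choose a uniform $T$ of size $k$. Sample $s_T$ classically, which determines $r_i$ for $i\in T$. Sample fresh $r_i$ for $i\notin T$.
- Run the seeded game whose seed register holds $(s_i)_{i\notin T}$, and encrypt the challenge using $(r_1,\dots,r_n)$.

Let $i^*=\min T$. We construct an adversary $\mathcal B$ against $\mathsf{ABE}$ that runs this game with its challenger playing instance $i^*$.

1. On receiving $x^*$, $\mathcal B$ announces $(x^*,r_{i^*})$ and obtains $\mathsf{pk}_{i^*}$. It generates the other instances itself.
2. For a key that is not distinguishing, $\mathcal B$ queries both ABE keys at each position of block $i^*$. These queries are legal because $R(x^*,y_j)=0$. So $\mathcal B$ can prepare this key and verify its certificates honestly, before or after the challenge.
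3. For a distinguishing key, the entries of block $i^*$ are classical bits $b=\mathsf{Samp}(r_{i^*},a_{j,i^*,u})$. By Lemma 3.3(b), $\mathcal B$ needs only the ABE key for $(y_j,a_{j,i^*,u},b)$. This query is legal because $b\ne\mathsf{Test}(r_{i^*},a_{j,i^*,u})$.
4. At the challenge, $\mathcal B$ chooses uniform $\mu_i$ for $i\ne i^*$ and encrypts them itself. With $\mu=\bigoplus_{i\ne i^*}\mu_i$, it submits $(\mathsf m_0\oplus\mu,\mathsf m_1\oplus\mu)$ and uses the reply as $\mathsf{ct}_{i^*}$.
5. $\mathcal B$ outputs the output of the game.

The simulation is perfect, and all of $\mathcal B$'s queries are classical. So its advantage is $|\alpha_k|$. ∎

This completes the proof of Theorem 4.2. ∎

### 4.4 Instantiations

**Corollary 4.5.** Any selectively secure ABE for circuits yields unbounded collusion-resistant, selectively secure ABE-SKL for circuits with classical certificates.

*Proof.* ABE implies one-way functions, and hence a pseudorandom function $F$. Use the blocking generator given by $F$. A key for $(y,a,b)$ is a key for the circuit $(x,r)\mapsto y(x)\wedge[F_r(a)=b]$, whose input length and depth are polynomially bounded. Apply Theorem 4.2. ∎

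The LWE-based schemes of [GVW13, BGG+14] can be used here.

**Corollary 4.6.** Under LWE with polynomial modulus, there is unbounded collusion-resistant PKE-SKL with classical certificates.

*Proof.* We use the following result of Agrawal, Freeman and Vaikuntanathan [AFV11]. Under this assumption, for a polynomially bounded prime $\mathfrak q\ge32\lambda$, there is selectively secure ABE with attributes in $\mathbb Z_{\mathfrak q}^{\lambda+1}$ for the relation $\langle x,y\rangle=0$. Their reduction is straight-line, so it applies to QPT adversaries with classical queries.

*The generator.* Let $r$ and $a$ be uniform in $\mathbb Z_{\mathfrak q}^\lambda$. Represent residues by $\{0,\dots,\mathfrak q-1\}$, and put $E=\mathfrak q/16$. Define
$$\mathsf{Test}(r,a)=\begin{cases}1&\text{if }E<\langle a,r\rangle<\mathfrak q/2-E,\\0&\text{if }\mathfrak q/2+E<\langle a,r\rangle<\mathfrak q-E,\\\bot&\text{otherwise.}\end{cases}$$
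The algorithm $\mathsf{Samp}$ draws a Gaussian error $e$ of width $E/\sqrt\lambda$, and replaces it by $0$ in the negligibly likely event $|e|>E$. Let $z=\langle a,r\rangle+e \bmod \mathfrak q$. It outputs $0$ if $0<z<\mathfrak q/2$, outputs $1$ if $z>\mathfrak q/2$, and outputs a uniform bit if $z=0$.

Blocking holds because $|e|\le E$. For $r\ne0$, the residue $\langle a,r\rangle$ is uniform, and at most $4E+2\le\mathfrak q/2$ residues give $\bot$. This proves coverage. A uniform $z$ gives an exactly uniform bit, so pseudorandomness follows from LWE.

*The ABE scheme for $R^+$.* Encrypt under the attribute $(r,1)$. The key for $(a,b)$ is the list of inner-product keys for $(a,-z)$, over all residues $z$ on which $\mathsf{Test}$ takes the value $b$. This list has polynomial length. It contains a decrypting key exactly when $\mathsf{Test}(r,a)=b$, so correctness and selective security are inherited. Apply Theorem 4.2 with $R\equiv1$. ∎

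## 5 Short Ciphertexts from Any Public Key Encryption

**Theorem 5.1.** Suppose that IND-CPA secure PKE exists. For every polynomial $q$, there is a $q$-collusion-resistant PKE-SKL scheme with classical certificates. Its ciphertexts consist of $16\lambda^3$ ciphertexts of the underlying PKE and $16\lambda^3$ indices of $O(\log(q\lambda))$ bits each.

### 5.1 Construction

Let $n=16\lambda^2$, $P=q^2$ and $L=(32P\lambda^3)^2$. The positions are the triples $p=(i,u,\ell)\in[n]\times[\lambda]\times[L]$, and $i$ is again called the block.

**$\mathsf{Setup}(1^\lambda,q)$:**

- For each position $p$, generate a PKE key pair $(\mathsf{ek}_p,\mathsf{dk}_p)$ and a uniform threshold $\tau_p\in[2P]$.
- Publish all $\mathsf{ek}_p$. Keep all $\mathsf{dk}_p$ and $\tau_p$ in $\mathsf{msk}$.

**$\mathcal{KG}(\mathsf{msk})$:**

- Choose a uniform $z_i\in[P]$ for each block $i$.
- Put $K_{p,0}=0^\kappa$ and $K_{p,1}=\mathsf{dk}_p$.
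- A position $p$ in block $i$ is fixed to $1$ if $z_i<\tau_p$, free if $z_i=\tau_p$, and fixed to $0$ if $z_i>\tau_p$.
- Output the two-branch key with empty $\mathsf{aux}$, together with its verification key.

**$\mathsf{Enc}(\mathsf{pk},\mathsf m)$:**

- Choose uniform shares with $\mu_1\oplus\dots\oplus\mu_n=\mathsf m$.
- Choose $r=(\ell_{i,u})_{i,u}$ with independent uniform entries in $[L]$, and write $p_{i,u}=(i,u,\ell_{i,u})$.
- Output $r$ and an encryption of $\mu_i$ under $\mathsf{ek}_{p_{i,u}}$ for every $(i,u)$.

**$\mathcal{Dec}$:** For each $i$, find the first $u$ whose register $p_{i,u}$ begins with $1$, and decrypt $\mu_i$ with its contents. XOR the shares. Do this coherently, as in Section 4.2.

**Correctness.** Given $z_i$ and $r$, the $\lambda$ events $z_i<\tau_{p_{i,u}}$ are independent, and each has probability at least $1/2$. So decryption fails with probability at most $n2^{-\lambda}+\mathsf{negl}(\lambda)$.

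### 5.2 Security Proof

*Proof of Theorem 5.1.* We use Section 3.2 with $Q=q$. Every key is distinguishing. Let $z_{j,i}$ be the value chosen for key $j$ in block $i$.

Call block $i$ *good* if $z_{1,i},\dots,z_{q,i}$ are distinct. Blocks are good independently, each with probability at least $1/2$. By Hoeffding's inequality, at least $n'=4\lambda^2$ blocks are good except with probability $e^{-2\lambda^2}$. Among such values of $(z_{j,i})$, fix one that maximizes the absolute advantage in $\mathsf{Hyb}_2$. Renumber the blocks so that $1,\dots,n'$ are good.

Let $C$ be the set of positions in these $n'$ blocks. Write $\omega=(\omega',\tau)$, where $\tau=(\tau_p)_{p\in C}$. A *level vector* $g\in\{0,\dots,2P\}^C$ specifies the table entries on $C$ by
$$B_{j,p}=1\iff z_{j,i}\le g_p,\qquad p=(i,u,\ell)\in C.$$
Let $f(g)$ be the average of $\varphi_\omega(B)$ over the free entries outside $C$, with the fixed entries outside $C$ as prescribed by $\omega'$. Then $\|f(g)\|\le1$.

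The function $f$ depends on $\omega'$ but not on $\tau$. Indeed, the table determines the issued registers, the oracle of $\mathsf{Hyb}_2$ performs no parity checks, and $\chi$ ranges over all positions.

In a good block, each position is free in at most one key. Therefore
$$\bar\varphi_\omega=\mathbb E_\xi\,f(\tau-\mathbf 1+\xi),\qquad \xi\text{ uniform in }\{0,1\}^C.$$

Let $Z_p$ be the operator on functions of $g$ that substitutes $g_p=0$. At level $0$, no key contains $\mathsf{dk}_p$. These operators commute. For $i\in[n']$, put $Z_i=\prod_uZ_{p_{i,u}}$.

We work in the Hilbert space of vector-valued functions of $(\omega,r)$, with $\Lambda$ acting pointwise as $\Lambda_{\omega,r}$. For $S,T\subseteq[n']$, define
$$v(T)=\mathbb E_\xi\Big(\prod_{i\in T}Z_i\,f\Big)(\tau-\mathbf 1+\xi),\qquad v_S=\mathbb E_\xi\Big(\prod_{i\in S}(Z_i-I)\,f\Big)(\tau-\mathbf 1+\xi).$$
Then $\|v(T)\|\le1$ and $v(T)=\sum_{S\subseteq T}v_S$. By Lemma 3.3(c), $\alpha_0$ is the signed advantage in $\mathsf{Hyb}_2$.

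Lemma 5.2 below gives, for $|T|=k\le4\lambda^2$,
$$\|h(T)\|\le\sum_{t\ge\lambda}\binom kt(8\lambda^2)^{-t}\le\sum_{t\ge\lambda}\frac{2^{-t}}{t!}\le2^{-\lambda}.$$
So Lemma 2.2 applies with $n'$ blocks and $\varepsilon=2^{-\lambda}$. Together with Lemma 5.3, it shows that $\alpha_0$ is negligible. It remains to prove these two lemmata.

**Lemma 5.2.** For every $S\subseteq[n']$, we have $\|v_S\|\le(8\lambda^2)^{-|S|}$.

*Proof.* Let $t=|S|$. For each $i\in S$, expand
$$Z_i-I=\sum_{u=1}^{\lambda}(Z_{p_{i,u}}-I)\,Z_{p_{i,1}}\cdots Z_{p_{i,u-1}}.$$
This writes $v_S$ as a sum of $\lambda^t$ terms, indexed by $(u_i)_{i\in S}$.

Fix one term. Also fix $\omega'$ and all of $r$ except $(\ell_{i,u_i})_{i\in S}$. Then $J=\{p_{i,u_i}:i\in S\}$ is uniform among $L^t$ distinct sets. Up to sign, the term is
$$G=\mathbb E_\xi\Big(\prod_{p\in J}(I-Z_p)\,f'\Big)(\tau-\mathbf 1+\xi).$$
Here $f'$ is $f$ with some levels set to $0$. It does not depend on $J$ or $\tau$, and $\|f'(g)\|\le1$.

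Consider the Fourier coefficients
$$\widehat f_\tau(J)=\mathbb E_\xi\Big[\prod_{p\in J}(2\xi_p-1)\;f'(\tau-\mathbf 1+\xi)\Big].$$
Parseval's identity gives $\sum_J\|\widehat f_\tau(J)\|^2\le1$ for every $\tau$.

For any function $\phi$ of a single level $g$, and a uniform bit $\zeta$,
$$\phi(g)-\phi(0)=\sum_{e=1}^{g}\big(\phi(e)-\phi(e-1)\big)=2\sum_{e=1}^{g}\mathbb E_\zeta\big[(2\zeta-1)\,\phi(e-1+\zeta)\big].$$
Applying this in each coordinate of $J$ yields
$$G=2^t\sum_{e\in[2P]^J}w(e,\tau)\,\widehat f_{\tau[J\leftarrow e]}(J).$$
Here $\tau[J\leftarrow e]$ is $\tau$ with its $J$-coordinates replaced by $e$, and
$$w(e,\tau)=\Pr_\xi\big[e_p\le\tau_p-1+\xi_p\text{ for all }p\in J\big]\in[0,1].$$

For uniform $e$ and $\tau$, the vector $\tau[J\leftarrow e]$ is again uniform. So Cauchy–Schwarz gives
$$\mathbb E_\tau\|G\|^2\le4^t(2P)^{2t}\,\mathbb E_\tau\|\widehat f_\tau(J)\|^2 .$$
Averaging over $J$ and using Parseval's identity, we get $\mathbb E_{J,\tau}\|G\|^2\le(16P^2/L)^t$. The triangle inequality over the $\lambda^t$ terms gives
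$$\|v_S\|\le\big(4P\lambda/\sqrt L\big)^t=(8\lambda^2)^{-t}.\qquad∎$$

**Lemma 5.3.** The quantity $\max_{1\le k\le4\lambda^2}|\alpha_k|$ is negligible.

*Proof.* Fix the maximizing $k$, and sample $T$ and $r$ at the start. By Lemma 3.3(a), $\alpha_k$ is the signed advantage in a seeded game. Its seed consists of $\xi$ and the free entries outside $C$. Its table is given on $C$ by the levels $\tau-\mathbf 1+\xi$, except that the positions $p_{i,u}$ with $i\in T$ have level $0$.

Let $i^*=\min T$. For every key and every seed, the entries at $p_{i^*,1},\dots,p_{i^*,\lambda}$ are $0$. By Lemma 3.3(b), the game can be run without the decryption keys of these $\lambda$ positions.

By IND-CPA security, we can therefore replace the $\lambda$ encryptions of $\mu_{i^*}$ by encryptions of the all-zero message, one at a time. The remaining shares are uniform and independent of $\mathsf{coin}$. Hence $|\alpha_k|$ is at most $2\lambda$ times the advantage of a QPT adversary against the PKE. ∎

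This completes the proof of Theorem 5.1. ∎

**Remark 5.4.** With selectively secure identity-based encryption, the public key can also be made independent of $q$. Use the positions as identities. In each step of Lemma 5.3, the reduction announces the target position in advance and queries the keys it needs for the other positions.
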